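\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}

\title{\bf\Large A complete intersection theorem for $\mathbf{p}$-biased measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Wu and Feng settled the Suda--Tanaka--Tokushige conjecture by showing that a $t$-star has the largest $\p$-biased measure among $t$-intersecting families whenever $1>p_1\ge\cdots\ge p_n>0$ and $p_{t+2}\le\frac1{t+1}$. They asked whether, for general $\p$, the maximum is attained by a Frankl family $\{F:|F\cap[t+2r]|\ge t+r\}$. In this paper, we show that this is so if $p_1\le\frac12$, and also if $p_{t+3}\le\tau_t$, where $\tau_t>\sqrt2-1$ is an explicit constant. We identify the optimal $r$ and, apart from one degenerate case, all extremal families. We also show that the answer can be negative as soon as $p_{t+3}>\frac12$. Our result contains the theorem of Wu and Feng and the weighted Ahlswede--Khachatrian theorem for $p\le\frac12$. It also determines the maximum size of a $t$-intersecting family of integer sequences over alphabets of arbitrary, unequal sizes.
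\end{abstract}

\section{Introduction}

Write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. A family $\A\subseteq2^{[n]}$ is \textit{$t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ elements. For a set $S\subseteq[n]$ of size $t+2r$, the \textit{Frankl family} on $S$ is
$$\F_S=\{F\subseteq[n]:|F\cap S|\ge t+r\}.$$
It is $t$-intersecting, and for $r=0$ it is called a \textit{$t$-star}. We put $\F(t,r)=\F_{[t+2r]}$. Given $\p=(p_1,\dots,p_n)\in(0,1)^n$, the \textit{$\p$-biased measure} of $\A$ is
$$\mu_\p(\A)=\sum_{A\in\A}\prod_{i\in A}p_i\prod_{j\notin A}(1-p_j).$$

The study of intersecting families goes back to Erd\H{o}s, Ko and Rado \cite{EKR}. When all $p_i$ are equal, the largest measure of a $t$-intersecting family is known. By the weighted form of the complete intersection theorem of Ahlswede and Khachatrian \cite{AK97,AK98}, it is attained by a Frankl family when the common value is at most $\frac12$. Filmus \cite{F17} treats all values and the extremal families, and Friedgut \cite{F08} gave a spectral proof in the range where $t$-stars are optimal.

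For unequal probabilities $p_1\ge\cdots\ge p_n$, Fishburn, Frankl, Freed, Lagarias and Odlyzko \cite{F86} showed that a star is optimal for $t=1$ if $p_2\le\frac12$. Suda, Tanaka and Tokushige \cite{S17} conjectured that $p_3\le\frac12$ suffices. After partial results of Tokushige \cite{T22}, Wu and Feng obtained the conjectured bound as the case $t=1$ of the following theorem.

\begin{theorem}[Wu--Feng \cite{WF}]\label{thWF}
Let $1>p_1\ge\cdots\ge p_n>0$ with $p_{t+2}\le\frac1{t+1}$. Then $\mu_\p(\A)\le p_1\cdots p_t$ for every $t$-intersecting family $\A\subseteq2^{[n]}$. If $p_{t+2}<\frac1{t+1}$, only $t$-stars attain the bound.
\end{theorem}

Later work has dealt with $r$-wise intersecting families \cite{WF1}, cross-intersecting families \cite{WF2} and cross $t$-intersecting families \cite{WF3}, again in ranges where stars are optimal. For the range beyond Theorem \ref{thWF}, Wu and Feng posed the following problem.

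\begin{problem}[Wu--Feng {\cite[Section 4]{WF}}]\label{pbWF}
Let $1>p_1\ge\cdots\ge p_n>0$. Find the largest measure of a $t$-intersecting family. Is it always equal to $\max_r\mu_\p(\F(t,r))$?
\end{problem}

To state our answer, put
$$y_i=\frac{1-p_i}{p_i},\qquad \tau_t=\left(1+\sqrt{\frac{2t}{t+1}}\right)^{-1},$$
and let $e_j$ denote the $j$-th elementary symmetric polynomial. Thus $\tau_1=\frac12$, $\tau_2\approx0.464$, and $\tau_t$ decreases to $\sqrt2-1\approx0.414$. We read $p_i$ as $0$ when $i>n$.

\begin{theorem}\label{main}
Let $n\ge t\ge1$ and $1>p_1\ge\cdots\ge p_n>0$. Assume that
\begin{equation}\label{H}
p_1\le\tfrac12\qquad\text{or}\qquad p_{t+3}\le\tau_t.
\end{equation}
Let $r^*$ be the least integer $r\ge0$ such that $t+2r+2>n$ or
\begin{equation}\label{crit}
e_{r+1}(y_1,\dots,y_{t+2r})\le y_{t+2r+1}\,y_{t+2r+2}\,e_r(y_1,\dots,y_{t+2r}).
\end{equation}
If $\A\subseteq2^{[n]}$ is $t$-intersecting, then
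$$\mu_\p(\A)\le\max_{r:\,t+2r\le n}\mu_\p(\F(t,r))=\mu_\p(\F(t,r^*)).$$
Moreover, unless $t=1$ and $p_4=\frac12$, equality holds if and only if $\A=\F_S$, where $|S|=t+2r$ for some $r$ attaining the maximum, and $p_i\ge p_j$ for all $i\in S$ and $j\notin S$.
\end{theorem}

Some hypothesis is needed. Example \ref{ex1} shows that Problem \ref{pbWF} has a negative answer for every $t$ and every prescribed value $p_{t+3}>\frac12$. Hence neither constant in \eqref{H} can be raised above $\frac12$. It also shows that the index $t+3$ cannot be replaced by $t+4$, whatever positive constant replaces $\tau_t$. By Example \ref{ex2}, the description of $r^*$ fails if $\tau_t$ is increased at all. We do not decide whether some Frankl family is optimal when $p_1>\frac12$ and $\tau_t<p_{t+3}\le\frac12$. The exception in the equality statement is genuine, since every maximal intersecting family is extremal for $\p=(\frac12,\dots,\frac12)$.

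The case $r^*=0$ gives an exact criterion for the optimality of $t$-stars.

\begin{corollary}\label{cor1}
Let $n\ge t+2$, and let $\p$ be as in Theorem \ref{main}. The bound $\mu_\p(\A)\le p_1\cdots p_t$ holds for all $t$-intersecting families $\A\subseteq2^{[n]}$ if and only if
$$y_1+\cdots+y_t\le y_{t+1}y_{t+2}.$$
If this inequality is strict and $(t,p_4)\ne(1,\frac12)$, then only $t$-stars attain the bound.
\end{corollary}

If $p_{t+2}\le\frac1{t+1}$, then $p_{t+3}\le\tau_t$ and $y_1+\cdots+y_t\le ty_{t+1}\le y_{t+1}y_{t+2}$. The last step is strict when $p_{t+2}<\frac1{t+1}$. So Corollary \ref{cor1} contains Theorem \ref{thWF}. When all $p_i$ equal $p\le\frac12$, condition \eqref{crit} becomes $p\le\frac{r+1}{t+2r+1}$, and we recover the weighted Ahlswede--Khachatrian theorem. Our proof uses neither of these results.

A family $\mathcal H\subseteq[k_1]\times\cdots\times[k_n]$ is \textit{$t$-intersecting} if any two of its sequences agree in at least $t$ positions. For $k_1=\cdots=k_n$, its maximum size was found by Ahlswede and Khachatrian \cite{AK98} and by Frankl and Tokushige \cite{FT99}. For unequal alphabets, Pach and Tardos \cite{PT} conjectured that Hamming balls on a subset of the coordinates maximize the product of the sizes of a cross $t$-intersecting pair. They proved this in several cases, including $\min_ik_i>t+1$. Theorem \ref{main} yields the analogue for a single family, for all alphabet sizes.

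\begin{corollary}\label{cor2}
Let $n\ge t\ge1$ and $2\le k_1\le\cdots\le k_n$. The maximum size of a $t$-intersecting family in $[k_1]\times\cdots\times[k_n]$ is
$$\max_{r:\,t+2r\le n}\ \Big(\prod_{i>t+2r}k_i\Big)\sum_{j=0}^re_j(k_1-1,\dots,k_{t+2r}-1).$$
\end{corollary}

The proof of Theorem \ref{main} has two parts. The first makes an extremal family symmetric on a long initial segment. It adapts the pushing-pulling method of Ahlswede and Khachatrian \cite{AK99}; see also \cite{F17}. The usual treatment of the middle layer relies on a spare coordinate of the same probability, so that step needs a different argument here. The second part shows that the remaining coordinates are of no use. In \cite{AK97,F17,WF} this is done with generating sets. We use instead a correlation inequality derived from Harris' inequality \cite{H60}.

Section \ref{se2} develops these tools, and Section \ref{se3} proves Theorem \ref{main} and its corollaries. Section \ref{se4} gives the two examples and an open problem.

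\section{Preliminaries}\label{se2}

\subsection{Notation}

We fix $n\ge t\ge1$ and $1>p_1\ge\cdots\ge p_n>0$, so that $0<y_1\le\cdots\le y_n$. Put $q_i=1-p_i$, $P_m=p_1\cdots p_m$ and $f_r=\mu_\p(\F(t,r))$. For $t\le m\le n$, let
$$e_{m,j}=e_j(y_1,\dots,y_m),\qquad R_{m,j}=\frac{e_{m,j+1}}{e_{m,j}}\quad(0\le j\le m).$$
Here $e_{m,j}=0$ for $j\notin[0,m]$. We agree that $R_{m,j}=0$ for $j>m$ and $1/R_{m,j}=0$ for $j<0$. When the first index is $m$, we simply write $e_j$ and $R_j$.

As in Frankl's random walk method \cite{Fr87}, let $W_m(A)=2|A\cap[m]|-m$. For $k\equiv m-t\pmod2$, define
$$\Psi_m(k)=\mu_\p(\{A:W_m(A)+k\ge t\}),\qquad w_m(k)=\Psi_m(k)-\Psi_m(k-2).$$
Thus $\Psi_m(k)$ is the probability of missing at most $(m-t+k)/2$ elements of $[m]$, and
\begin{equation}\label{rec}
w_m(k)=P_m\,e_{(m-t+k)/2},\qquad \Psi_{m+1}(k+1)=p_{m+1}\Psi_m(k+2)+q_{m+1}\Psi_m(k).
\end{equation}
If $m=t+2r$, then $f_r=\Psi_m(0)$. If also $m+2\le n$, two applications of \eqref{rec} give
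\begin{equation}\label{diff}
f_{r+1}-f_r=P_{m+2}\,e_r\,(R_r-y_{m+1}y_{m+2}).
\end{equation}

A family is \textit{$m$-symmetric} if it is invariant under all permutations of $[m]$. For $I\subseteq[n]$ and a function on $2^I$, we write $\E_\p$ for its expectation when each $i\in I$ is chosen independently with probability $p_i$. We write $\E_x$ when all these probabilities are replaced by $x$. The notation $B+j$ stands for $B\cup\{j\}$ with $j\notin B$.

\subsection{Shifting}

For $i<j$, the operator $s_{i,j}$ replaces each $A\in\A$ with $j\in A$ and $i\notin A$ by $(A\setminus\{j\})+i$, provided the new set is not already in $\A$. A family fixed by all these operators is \textit{shifted}. Shifting preserves the $t$-intersecting property, and finitely many shifts produce a shifted family \cite{Fr87}. Since $p_i\ge p_j$, shifting does not decrease $\mu_\p$ \cite[Lemma 2.2]{WF}.

\begin{lemma}\label{strong}
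Let $\A$ be a shifted $t$-intersecting family, and let $t\le m\le n$. Suppose that $m=t$ or that $\A$ is $m$-symmetric. Then for all $A,A'\in\A$,
$$|A\cap[m]|+|A'\cap[m]|+|(A\cap A')\setminus[m]|\ge m+t.$$
\end{lemma}

\begin{proof}
Among the pairs minimizing the left side, choose one with $|A\cap A'|$ smallest. If $[m]\subseteq A\cup A'$, the left side equals $m+|A\cap A'|\ge m+t$.

Otherwise take $i\in[m]\setminus(A\cup A')$ and $j\in A\cap A'$. When $m=t$, we can and do take $j>t$, because $|A\cap A'\cap[t]|<t$. Then $(A\setminus\{j\})+i\in\A$, by shiftedness if $j>m$ and by symmetry if $j\le m$. Using this set in place of $A$ keeps the left side unchanged and lowers $|A\cap A'|$, a contradiction.
\end{proof}

\subsection{Ratios of symmetric polynomials}

All our numerical estimates come from the following elementary refinement of Newton's inequalities.

\begin{lemma}\label{convex}
Let $T_j=(j+1)R_j$ for $0\le j\le m$, and let $\delta_j=T_j-T_{j+1}$ for $0\le j<m$. Then $T_m=0$ and
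$$y_m\ge\delta_0\ge\delta_1\ge\cdots\ge\delta_{m-1}\ge y_1.$$
\end{lemma}

\begin{proof}
Let $G(z)=\prod_{i\le m}(1+y_iz)$, so that $T_j=G^{(j+1)}(0)/G^{(j)}(0)$. Fix $j<m$. By Rolle's theorem,
$$G^{(j)}(z)=G^{(j)}(0)\prod_{l=1}^{m-j}(1+b_lz)\qquad\text{with all }b_l\in[y_1,y_m].$$
Put $\pi_k=\sum_lb_l^k$. Then $T_j=\pi_1$ and $T_jT_{j+1}=\pi_1^2-\pi_2$, so $\delta_j=\pi_2/\pi_1\in[y_1,y_m]$. If $j\le m-2$, then also $T_jT_{j+1}T_{j+2}=\pi_1^3-3\pi_1\pi_2+2\pi_3$. Hence
$$\delta_j-\delta_{j+1}=\frac{2(\pi_1\pi_3-\pi_2^2)}{\pi_1(\pi_1^2-\pi_2)}\ge0$$
by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{prod}
Let $u\ge y_m$. If $R_iR_j>u^2$ for $i=\lfloor\frac{m-t}2\rfloor$ and $j=\lceil\frac{m-t}2\rceil$, then $R_iR_j>u^2$ for all $i,j\ge0$ with $i+j=m-t$.
\end{lemma}

\begin{proof}
Let $1\le i\le j$ and $i+j=m-t$. Lemma \ref{convex} gives
$$T_{i-1}T_{j+1}\ge(T_i+\delta_j)(T_j-\delta_j)=T_iT_j-\delta_j(T_i-T_j+\delta_j)\ge T_iT_j-u^2(j-i+1).$$
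Since $i(j+2)=(i+1)(j+1)-(j-i+1)$, the inequality $T_iT_j>u^2(i+1)(j+1)$ passes from $(i,j)$ to $(i-1,j+1)$.
\end{proof}

Call a number $v$ \textit{suitable for $m$} if $n\ge t+3$, condition \eqref{H} holds, and $v\ge\max\{y_m,y_{t+3}\}$. We always write $\theta=v^2$. By \eqref{H}, either $y_1\ge1$ or $\theta\ge\frac{2t}{t+1}$. In both cases,
\begin{equation}\label{suit}
v\ge1\qquad\text{and}\qquad\max\{y_1,\theta/t\}\ge2-\theta.
\end{equation}

\begin{lemma}\label{gap}
Let $v$ be suitable for $m$. Suppose that $m=t+2r$ and $R_r\le\theta$, or that $m=t+2r+1$ and $R_rR_{r+1}\le\theta$. If $i,j$ are integers with $i+j=m-t$ and $j-i\ge2$, then
$$\theta-R_j\ge\gamma\ge1-\frac\theta{R_i},\qquad\text{where }\gamma=\min\Big\{1,\frac{j-i}{j+1}\Big\}.$$
\end{lemma}

\begin{proof}
Interpolate the $T_j$ linearly to a function $T$ on the real interval from $0$ to $m$. By Lemma \ref{convex}, $T$ is convex, its slopes lie between $-v$ and $-y_1$, and $T(m)=0$. Put $z=\frac{m-t}2$ and $d=j-z=z-i$.

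We have $T(z)\le(z+1)\theta$. This is the hypothesis if $m=t+2r$. If $m=t+2r+1$, it follows from $v\ge1$ and
$$T(z)^2=T_rT_{r+1}+\tfrac14\delta_r^2\le\theta(r+1)(r+2)+\tfrac14\theta=v^2(z+1)^2.$$

If $j\ge m$, then $\theta-R_j=\theta\ge\gamma$. Let $j<m$. The bound on the slopes gives $T_j\le(z+1)\theta-dy_1$. Convexity and $m-z=z+t$ give
$$T_j\le\Big(1-\frac d{z+t}\Big)(z+1)\theta\le(z+1)\theta-\frac{d\theta}t.$$
By \eqref{suit}, $T_j\le(z+1)\theta-d(2-\theta)=(j+1)\theta-(j-i)$. This proves the first inequality.

If $i<0$, then $\gamma=1=1-\theta/R_i$. If $i\ge0$, then $T_i\le(z+1)\theta+dv\le(j+1)\theta$, and so $1-\theta/R_i\le1-\frac{i+1}{j+1}=\gamma$.
\end{proof}

The next lemma will show that the sequence $(f_r)$ is unimodal.

\begin{lemma}\label{uni}
Let $m=t+2r\le n-2$, and let $v$ be suitable for $m+2$. If $R_{m,r}\le\theta$, then $R_{m+2,r+1}\le\theta$.
\end{lemma}

\begin{proof}
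Put $u=y_{m+1}$ and $u'=y_{m+2}$, so that $e_{m+2,j}=e_j+(u+u')e_{j-1}+uu'e_{j-2}$. By Lemma \ref{gap} with $(i,j)=(r-1,r+1)$,
\begin{align*}
\frac{\theta e_{m+2,r+1}-e_{m+2,r+2}}{e_r}
&=R_r(\theta-R_{r+1})+(u+u')(\theta-R_r)-uu'\Big(1-\frac\theta{R_{r-1}}\Big)\\
&\ge\gamma R_r+(u+u')(\theta-R_r)-\gamma uu'.
\end{align*}
The last expression is affine in $R_r$. It is nonnegative at $R_r=0$ and at $R_r=\theta$, because $0<\gamma\le1$ and $u,u'\le v\le\theta$.
\end{proof}

We say that a function $\Phi$ is \textit{$(c,v)$-balanced at $k\ge0$} if
$$\Phi(k)-c\le v^k\big(c-\Phi(-k)\big).$$
This property is preserved when $c$ is increased.

\begin{lemma}\label{bal}
Let $v$ be suitable for $m$. In (2) and (3), assume also that $m<n$ and $v\ge y_{m+1}$.
\begin{itemize}
\item[(1)] If $m=t+2r$ and $R_r\le\theta$, then $\Psi_m$ is $(f_r,v)$-balanced at every even $k\ge0$.
\item[(2)] If $m=t+2r$ and $R_r\le y_{m+1}v$, then $\Psi_{m+1}$ is $(f_r,v)$-balanced at every odd $k\ge1$.
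\item[(3)] If $m=t+2r+1$ and $R_rR_{r+1}\le\theta$, then $\Psi_m$ is $(f_{r+1},v)$-balanced at every odd $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c=f_r$ in (1) and (2), and $c=f_{r+1}$ in (3). Let $\kappa=y_{m+1}/v$ in (2), and $\kappa=1$ otherwise. Write $w=w_m$. For $k\ge0$ with $k\equiv m-t\pmod2$, put
$$L_k=\Psi_m(k)-c,\qquad M_k=c-\Psi_m(-k)\ge0,\qquad J_k=\theta M_{k+2}-M_k.$$
Since $M_{k+2}=M_k+w(-k)$, we have $J_k=(\theta-1)M_k+\theta w(-k)\ge\theta w(-k)$. We prove by induction on $k$ that
\begin{equation}\label{ind}
L_k\le\kappa v^kM_k\qquad\text{and}\qquad w(k+2)\le\kappa v^kJ_k.
\end{equation}
In (1) and (2), we have $L_0=M_0=0$ and $w(2)=R_rw(0)\le\kappa J_0$. In (3), we have $L_1=y_{m+1}M_1$ by \eqref{rec}, and $w(3)=R_rR_{r+1}w(-1)\le J_1$. This starts the induction.

Assume \eqref{ind} for $k$. Then
$$L_{k+2}=L_k+w(k+2)\le\kappa v^k(M_k+J_k)=\kappa v^{k+2}M_{k+2}.$$
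Let $j=\frac{m-t+k+2}2$ and $i=m-t-j$. By \eqref{rec}, $w(k+4)=R_jw(k+2)$ and $w(-k-2)=w(-k)/R_i$. Lemma \ref{gap} yields
$$J_{k+2}=J_k-\Big(1-\frac\theta{R_i}\Big)w(-k)\ge\Big(1-\frac\gamma\theta\Big)J_k\ge\frac{R_j}\theta J_k.$$
Hence $w(k+4)\le\kappa v^kR_jJ_k\le\kappa v^{k+2}J_{k+2}$. This proves \eqref{ind}, and with it (1) and (3).

For (2), put $u=y_{m+1}$ and let $k\ge1$ be odd. By \eqref{rec} and \eqref{ind},
\begin{align*}
(1+u)\big(\Psi_{m+1}(k)-c\big)&=L_{k+1}+uL_{k-1}\le uv^kM_{k+1}+u^2v^{k-2}M_{k-1}\\
&\le v^k(uM_{k+1}+M_{k-1})=(1+u)v^k\big(c-\Psi_{m+1}(-k)\big).\qedhere
\end{align*}
\end{proof}

\subsection{A correlation inequality}

A function $Z:2^I\to\mathbb R$ is \textit{admissible} if
$$Z(B)\le Z(B+j)\le Z(B)+2\qquad\text{and}\qquad Z(B)+Z(I\setminus B)\le0$$
for all $B\subseteq I$ and $j\in I\setminus B$. In that case $Z(C)\le Z(I\setminus B)+2|B\cap C|$, and so
\begin{equation}\label{feas}
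Z(B)+Z(C)\le2|B\cap C|\qquad\text{for all }B,C\subseteq I.
\end{equation}
In particular, $Z(\emptyset)\le0$. For $a\in I$, the \textit{average of $Z$ over $a$} is the function $B\mapsto\frac12(Z(B)+Z(B+a))$ on $2^{I\setminus\{a\}}$. It is again admissible. We call $j\in I$ \textit{full} for $Z$ if $Z(B+j)=Z(B)+2$ for every $B\subseteq I\setminus\{j\}$.

The induction in the next lemma is in the spirit of Moon \cite{M82} and of Pach and Tardos \cite[Lemma 9]{PT}.

\begin{lemma}\label{tensor}
Let $v\ge1$ and $x=\frac1{1+v}$. If $F,G:2^I\to(0,\infty)$ satisfy $F(B)G(C)\le v^{2|B\cap C|}$ for all $B,C\subseteq I$, then $\E_xF\cdot\E_xG\le1$. In particular, $\E_xv^Z\le1$ for every admissible $Z$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being clear. Fix $j\in I$. Let $F_0,G_0$ be the conditional expectations given that $j$ is absent, and $F_1,G_1$ those given that $j$ is present. By induction, $F_0G_0,F_0G_1,F_1G_0\le1$ and $F_1G_1\le v^2$.

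Put $a=v^2F_0G_0$ and $b=F_1G_1$. Then $a,b\le v^2$ and $ab=v^2(F_0G_1)(F_1G_0)\le v^2$. From $(v^2-a)(v^2-b)\ge0$ we get $a+b\le v^2+1$. Therefore
$$(1+v)^2\,\E_xF\cdot\E_xG=(vF_0+F_1)(vG_0+G_1)\le a+b+2v\le(1+v)^2.$$
For the last assertion, take $F=G=v^Z$ and use \eqref{feas}.
\end{proof}

Harris' inequality \cite{H60} states that $\E[FG]\le\E F\cdot\E G$ for a product measure on $2^I$, if $F$ is nondecreasing and $G$ is nonincreasing. Suppose that all the probabilities lie in $(0,1)$ and that $F$ and $G$ both depend on some coordinate $j$. Then the inequality is strict. Indeed, conditioning on $j$ and applying the inequality to the other coordinates gives
$$\E[FG]\le\E F\cdot\E G+\rho(1-\rho)(F_1-F_0)(G_1-G_0),$$
where $\rho$ is the probability of $j$, and here $F_1>F_0$ and $G_1<G_0$.

\begin{prop}\label{tail}
Let $v>1$, and let $I\subseteq[n]$ satisfy $y_j\ge v$ for all $j\in I$. Let $K=-K\subseteq\mathbb R$ and $c\in\mathbb R$. Let $\Phi:K\to\mathbb R$ be nondecreasing, $(c,v)$-balanced at every $k\in K$ with $k\ge0$, and less than $c$ at every $k\in K$ with $k<0$. If $Z:2^I\to K$ is admissible and $\E_\p\Phi(Z)\ge c$, then either $Z\le0$ everywhere or some $j\in I$ is full for $Z$.
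\end{prop}

\begin{proof}
Define $h(k)=c-\Phi(-k)$ for $k>0$ and $h(k)=0$ for $k\le0$. Then $h$ is nondecreasing, it is positive for $k>0$, and
$$\Phi(k)\le c+v^kh(k)-h(-k)\qquad\text{for all }k\in K.$$
Put $x=\frac1{1+v}$. Since $\Phi(Z)$ is nondecreasing and $p_j\le x$ on $I$,
\begin{equation}\label{t1}
c\le\E_\p\Phi(Z)\le\E_x\Phi(Z)\le c+\E_x[v^Zh(Z)]-\E_xh(-Z).
\end{equation}

Let $W(B)=2|B|-|I|$. The $x$-biased weight of $B$ is $v^{-W(B)}$ times its $(1-x)$-biased weight. By admissibility, $Z-W$ is nonincreasing. Harris' inequality and Lemma \ref{tensor} now give
\begin{equation}\label{t2}
\begin{aligned}
\E_x[v^Zh(Z)]=\E_{1-x}[v^{Z-W}h(Z)]&\le\E_{1-x}v^{Z-W}\cdot\E_{1-x}h(Z)\\
&=\E_xv^Z\cdot\E_{1-x}h(Z)\le\E_{1-x}h(Z)\le\E_xh(-Z).
\end{aligned}
\end{equation}
In the last step we passed to complements and used $Z(I\setminus B)\le-Z(B)$. By \eqref{t1}, equality holds throughout \eqref{t2}.

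Suppose that $Z$ takes a positive value. As $Z(\emptyset)\le0$, the function $h(Z)$ is not constant, so it depends on some $j\in I$. Equality in Harris' inequality shows that $v^{Z-W}$ does not depend on $j$. Since $v>1$, this means that $j$ is full for $Z$.
\end{proof}

\subsection{Pushing and pulling}

In this subsection, $t\le m\le n-1$ and $I=[m+2,n]$. Call an integer $k$ \textit{flat} if $k\equiv m-t\pmod2$. Let $\sigma(k)=m$ if $k$ is flat, and $\sigma(k)=m+1$ otherwise. For $Z:2^I\to\mathbb Z$, define
$$\A_Z=\big\{A\subseteq[n]:W_{\sigma(k)}(A)+k\ge t,\text{ where }k=Z(A\cap I)\big\}.$$
This family is $m$-symmetric, and it is $(m+1)$-symmetric if $Z$ has no flat value. Since $|W_{m+1}-W_m|=1$, the inequality $Z\le Z'$ implies $\A_Z\subseteq\A_{Z'}$. The zero function gives the Frankl family $\F(t,\lceil\frac{m-t}2\rceil)$.

With $\Phi(k)=\Psi_{\sigma(k)}(k)$, we have $\mu_\p(\A_Z)=\E_\p\Phi(Z)$. For flat $k$ and $j=\frac{m-t+k}2$, formula \eqref{rec} gives
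\begin{equation}\label{inc}
\Phi(k+1)-\Phi(k)=P_{m+1}e_{j+1},\qquad\Phi(k)-\Phi(k-1)=P_{m+1}y_{m+1}e_j.
\end{equation}
In particular, $\Phi$ is nondecreasing and $\Phi(-1)<\Phi(0)$.

\begin{lemma}\label{code}
\begin{itemize}
\item[(1)] If $Z:2^I\to\mathbb Z$ is admissible, then $\A_Z$ is $t$-intersecting.
\item[(2)] Let $\A$ be a shifted, inclusion-maximal $t$-intersecting family. Suppose that $m=t$ or that $\A$ is $m$-symmetric. Then $\A=\A_Z$ for an admissible $Z:2^I\to\mathbb Z$ such that
\begin{equation}\label{S}
\text{if }Z(B+j)=Z(B)+2,\text{ then these two values are not flat.}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $A,A'\in\A_Z$, with $k=Z(A\cap I)$ and $k'=Z(A'\cap I)$. Put $l=\min\{\sigma(k),\sigma(k')\}$. Then
$$2|A\cap A'\cap[l]|\ge W_l(A)+W_l(A')\ge2t-k-k'-1.$$
By \eqref{feas}, $2|A\cap A'|\ge2t-1$, and hence $|A\cap A'|\ge t$.

(2) Put $a=m+1$ and $J=I+a$. For $B\subseteq J$, let
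$$D(B)=\min_{A\in\A}|A\setminus B|,\qquad X(B)=m+t-2D(B).$$
Adding an element to $B$ raises $X$ by $0$ or $2$. For $A,A'\in\A$, the sum $|A\setminus B|+|A'\setminus(J\setminus B)|$ is at least the left side in Lemma \ref{strong}. Thus $D(B)+D(J\setminus B)\ge m+t$, and $X$ is admissible.

Let $Z$ be the average of $X$ over $a$. For $B\subseteq I$, either $X(B)=X(B+a)=Z(B)$ and $Z(B)$ is flat, or $X(B)+1=X(B+a)-1=Z(B)$ and $Z(B)$ is not flat. It follows that
$$\A_Z=\{A:W_m(A)+X(A\cap J)\ge t\}.$$
Every $A\in\A$ satisfies $D(A\cap J)\le|A\cap[m]|$, so $\A\subseteq\A_Z$. By (1) and maximality, $\A=\A_Z$.

Finally, suppose that $Z(B+j)=Z(B)+2$. Then $X(B+j)=X(B)+2$. Since $\A$ is shifted and $a<j$, we have $D(B+a)\le D(B+j)$. Hence $X(B+a)=X(B)+2$, and $Z(B)$ is not flat.
\end{proof}

Let $Z$ be admissible and satisfy \eqref{S}. Then any two values $Z(B)$ and $Z(B+j)$ lie in a common set $\{k-1,k,k+1\}$ with $k$ flat. So if we change flat values of $Z$ by at most $1$ and keep all other values, the new function $Z'$ still satisfies $Z'(B+j)\le Z'(B)+2$. It is therefore admissible as soon as it is nondecreasing and $Z'(B)+Z'(I\setminus B)\le0$ for all $B$. These two conditions hold automatically if $Z'=\phi\circ Z$ with $\phi$ odd and nondecreasing.

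\begin{prop}\label{push}
Let $t\le m\le n-2$ and $u=y_{m+1}$. Let $\A$ be a shifted $m$-symmetric $t$-intersecting family that maximizes $\mu_\p$ among all $t$-intersecting families. Then $\A$ is $(m+1)$-symmetric in each of the following cases:
\begin{itemize}
\item[(1)] $m=t+2r+1$ and $R_rR_{r+1}>u^2$;
\item[(2)] $m=t+2r$ and $R_r>u\max\{1,y_{m+2}\}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\A=\A_Z$ as in Lemma \ref{code}. We must show that, for each $B\subseteq I$, the section $\{H\subseteq[m+1]:H\cup B\in\A\}$ is invariant under permutations of $[m+1]$. This is clear if $Z(B)$ is not flat.

Let $k>0$ be flat, and put $j=\frac{m-t+k}2$ and $i=\frac{m-t-k}2$. Let $\nu_+$ and $\nu_-$ be the probabilities that $Z=k$ and $Z=-k$. Replacing the values $\pm k$ by $\pm(k+1)$ gives an admissible function, and so does replacing them by $\pm(k-1)$. Neither change can increase the measure. By \eqref{inc},
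$$\nu_+e_{j+1}\le u\,\nu_-e_i,\qquad\nu_-e_{i+1}\le u\,\nu_+e_j.$$
If $i\ge0$, then $j<m$, so $e_i,e_{i+1},e_j,e_{j+1}$ are positive. Lemma \ref{prod} gives $R_iR_j>u^2$, and this forces $\nu_+=\nu_-=0$. If $i<0$, then the sections with $Z(B)=-k$ are empty, and $\nu_+e_{j+1}=0$. So either the value $k$ does not occur, or $j\ge m$ and the sections with $Z(B)=k$ equal $2^{[m+1]}$. Thus all sections at nonzero flat values are invariant, which proves (1).

For (2), it remains to show that $Z$ never vanishes. Put $b=m+2$ and define
$$N_1(B)=|B\cap\{b\}|-\tfrac12,\qquad N_2(B)=N_1(B)+Z(B\setminus\{b\})+Z(B\cup\{b\}).$$
For $l=1,2$, the function $N_l$ is nondecreasing and nowhere zero, and $N_l(B)+N_l(I\setminus B)\le0$. Let $Z_l(B)$ be the sign of $N_l(B)$ if $Z(B)=0$, and let $Z_l(B)=Z(B)$ otherwise. Then $Z_l$ is nondecreasing. If $Z(B)=0$, then either $Z(I\setminus B)\le-1$, or $Z(I\setminus B)=0$ and the two signs are not both positive. In either case $Z_l(B)+Z_l(I\setminus B)\le0$. Hence $Z_l$ is admissible.

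Consider the pairs $(Z(C),Z(C+b))$ with $C\subseteq I\setminus\{b\}$. By \eqref{S}, those containing a zero are $(0,0)$, $(0,1)$ and $(-1,0)$. Let $\nu_0,\nu_1,\nu_2$ be their respective probabilities. The function $Z_1$ turns all three into $(-1,1)$. The function $Z_2$ turns them into $(-1,1)$, $(1,1)$ and $(-1,-1)$, respectively. With $\alpha=\Phi(1)-\Phi(0)$ and $\beta=\Phi(0)-\Phi(-1)$, we obtain
$$0\ge\mu_\p(\A_{Z_1})+\mu_\p(\A_{Z_2})-2\mu_\p(\A)=2\nu_0(p_b\alpha-q_b\beta)+(\nu_1q_b+\nu_2p_b)(\alpha-\beta).$$
By \eqref{inc}, $\alpha/\beta=R_r/u>\max\{1,y_b\}$. Therefore $\nu_0=\nu_1=\nu_2=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se3}

We first locate the best Frankl family. By \eqref{diff}, $f_0<f_1<\cdots<f_{r^*}$. Suppose that \eqref{crit} holds for $r$, and that $m=t+2r\le n-4$. Lemma \ref{uni} with $v=y_{m+3}$ gives $R_{m+2,r+1}\le y_{m+3}^2\le y_{m+3}y_{m+4}$, which is \eqref{crit} for $r+1$. Hence
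\begin{equation}\label{mode}
f_0<\cdots<f_{r^*}\ge f_{r^*+1}\ge f_{r^*+2}\ge\cdots.
\end{equation}

If $t=1$ and $p_4=\frac12$, the bound $\mu_\p(\A)\le\max_rf_r$ follows from the other cases by lowering $p_4,\dots,p_n$ slightly and taking a limit. We therefore assume that $(t,p_4)\ne(1,\frac12)$. We also assume that $n>t$, since the case $n=t$ is trivial.

Let $\A$ be a shifted $t$-intersecting family of maximum measure among all $t$-intersecting families. We show that $\A=\F(t,r)$ for some $r$. As $\A$ is inclusion-maximal, it is enough to show that $\A$ is contained in such a family.

By Lemma \ref{code}, $\A$ is $t$-symmetric. Let $m$ be the largest integer in $[t,n-1]$ for which $\A$ is $m$-symmetric, and write $\A=\A_Z$ as in that lemma. If $Z\le0$ everywhere, then $\A\subseteq\F(t,\lceil\frac{m-t}2\rceil)$ and we are done. This covers $m=n-1$, where $I=\emptyset$.

Now let $m\le n-2$ and $u=y_{m+1}$. Then $\A$ is not $(m+1)$-symmetric. By \eqref{S}, a full coordinate would exclude all flat values. Hence
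\begin{equation}\label{nofull}
\text{no coordinate is full for }Z.
\end{equation}
Moreover, Proposition \ref{push} gives
\begin{equation}\label{stuck}
R_rR_{r+1}\le u^2\ \text{ if }m=t+2r+1,\qquad R_r\le u\max\{1,y_{m+2}\}\ \text{ if }m=t+2r.
\end{equation}

When $n\ge t+3$, put $v=\max\{y_{m+2},y_{t+3}\}$. This number is suitable for $m+2$, and we claim that $v>1$. Otherwise $p_{t+3}=\frac12$. Then $t\ge2$, and \eqref{H} forces $y_1=\cdots=y_{m+2}=1$. In that case
$$R_iR_j=\frac{(t+i)(t+j)}{(i+1)(j+1)}>1\qquad\text{for all }i,j\ge0\text{ with }i+j=m-t,$$
contrary to \eqref{stuck}. There are now three cases.

\medskip
\textbf{Case 1: $m=t+2r+1$.}
Here $v=y_{m+2}$. Put $c=\Phi(0)=f_{r+1}$. By \eqref{stuck} and Lemma \ref{bal}(3), $\Phi$ is $(c,v)$-balanced at every odd $k\ge1$. Since $e_{r+2}\le u^2e_r$, we also have
$$R_{m+1,r+1}=\frac{e_{r+2}+ue_{r+1}}{e_{r+1}+ue_r}\le u\le\theta.$$
Lemma \ref{bal}(1), applied to $m+1$, shows that $\Phi$ is $(c,v)$-balanced at every even $k\ge0$. Finally, $\E_\p\Phi(Z)=\mu_\p(\A)\ge c$. Proposition \ref{tail} and \eqref{nofull} give $Z\le0$, as required.

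\medskip
\textbf{Case 2: $m=t+2r$ with $r\ge1$.}
Again $v=y_{m+2}$. Put $c=\Phi(0)=f_r$. By \eqref{stuck}, $R_r\le uv\le\theta$. Parts (1) and (2) of Lemma \ref{bal} show that $\Phi$ is $(c,v)$-balanced at every $k\ge0$. As in Case 1, we conclude that $Z\le0$.

\medskip
\textbf{Case 3: $m=t$.}
We have no upper bound on $p_{t+2}$ in general, so we average over one more coordinate. The flat integers are now the even ones. Move every nonzero even value of $Z$ one step away from $0$. The new function is admissible. No member of $\A$ is lost, because the sections at negative even values are empty. By maximality, we may thus assume that every value of $Z$ is zero or odd. Then \eqref{S} still holds, and hence so does \eqref{nofull}.

Put $b=t+2$, and let $\bar Z$ be the average of $Z$ over $b$. For $C\subseteq[t+3,n]$, the pair $(Z(C),Z(C+b))$ is one of
$$(0,0),\quad(0,1),\quad(-1,0),\quad(k,k),\quad(k,k+2)\qquad(k\text{ odd}).$$
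So $\bar Z$ takes values in $K=\mathbb Z\cup\{\pm\frac12\}$. Let $\alpha=\Phi(1)-\Phi(0)$, $\beta=\Phi(0)-\Phi(-1)$ and $c=\max\{f_0,f_1\}$. Note that $f_1=f_0+p_b\alpha-q_b\beta$. Define $\bar\Phi$ on $K$ by
$$\bar\Phi(0)=c,\qquad\bar\Phi(\tfrac12)=f_0+p_b\alpha,\qquad\bar\Phi(-\tfrac12)=f_0-q_b\beta,$$
together with $\bar\Phi(k)=\Psi_{t+1}(k)$ for odd $k$ and $\bar\Phi(k)=\Psi_{t+2}(k)$ for even $k\ne0$. By \eqref{rec}, $\bar\Phi$ is nondecreasing, and $\bar\Phi(-\frac12)<c$. Each of the five types of pairs satisfies
$$q_b\Phi(Z(C))+p_b\Phi(Z(C+b))\le\bar\Phi(\bar Z(C)).$$
Therefore $\E_\p\bar\Phi(\bar Z)\ge\mu_\p(\A)\ge c$.

We claim that $\bar Z\le0$. If $n=t+2$, this is just $\bar Z(\emptyset)\le0$. Let $n\ge t+3$, so that $v=y_{t+3}$ and $R_0\le uv\le\theta$ by \eqref{stuck}. The function $\bar\Phi$ is $(c,v)$-balanced at $0$ by definition, and at odd $k$ by Lemma \ref{bal}(2). It is balanced at even $k\ge2$ by Lemma \ref{bal}(1) applied to $t+2$, since $R_{t+2,1}\le\theta$ by Lemma \ref{uni}. It is balanced at $\frac12$ because
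$$\bar\Phi(\tfrac12)+\bar\Phi(-\tfrac12)=f_0+f_1\le2c.$$
A coordinate that is full for $\bar Z$ would be full for $Z$. So Proposition \ref{tail} and \eqref{nofull} prove the claim.

In particular, the pair belonging to $C=[t+3,n]$ is coordinatewise at most $(0,0)$ or at most $(-1,1)$. By monotonicity, the same bound holds for all pairs. Hence $\A\subseteq\F(t,0)$ or $\A\subseteq\F(t,1)$.

\medskip
This proves the upper bound. For the equality case we need to undo the shifts. The following lemma is a standard step in proofs of the complete intersection theorem \cite{AK97,F17}, and we include its short proof.

\begin{lemma}\label{unshift}
Let $\A$ be $t$-intersecting, and suppose that $s_{i,j}(\A)=\F_S$ with $|S|=t+2r$. If $t\ge2$ or $r\le1$, then $\A=\F_{S'}$ for some $S'$ with $|S'|=|S|$.
\end{lemma}

\begin{proof}
If the shift moves a set, then that set lies outside $\F_S$ and its image lies inside. So we may assume that $i\in S$ and $j\notin S$. Let $\mathcal C$ consist of the sets $C\subseteq[n]\setminus\{i,j\}$ with $|C\cap S|=t+r-1$. For each $C\in\mathcal C$, the family $\A$ contains exactly one of $C+i$ and $C+j$. On all other sets it agrees with $\F_S$.

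Join $C,C'\in\mathcal C$ if $|C\cap C'|=t-1$. Since $\A$ is $t$-intersecting, joined sets make the same choice between $i$ and $j$. Every member of $\mathcal C$ is joined to one contained in $S\setminus\{i\}$. After taking complements in $S\setminus\{i\}$, the latter members form the Kneser graph of $r$-subsets of a $(t+2r-1)$-set, which is connected when $t\ge2$ or $r\le1$. Hence all choices agree, and we may take $S'=S$ or $S'=(S\setminus\{i\})+j$.
\end{proof}

Now let $\A$ be any extremal family. Repeated shifting leads through extremal families to a shifted one, which equals some $\F(t,r)$ with $f_r=f_{r^*}$.

If $t=1$, then $r\le1$. Indeed, for $l\ge1$ and $m=2l+1\le n-2$, Lemma \ref{convex} gives $(l+1)R_l\le(m-l)y_m$. Since $y_{m+2}\ge y_4>1$, we get $R_l\le y_m<y_{m+1}y_{m+2}$, and so $f_{l+1}<f_l$.

Lemma \ref{unshift} therefore applies at each step and shows that $\A=\F_S$ with $|S|=t+2r$. If $p_i<p_j$ for some $i\in S$ and $j\notin S$, exchanging $i$ and $j$ would strictly increase the measure. So $S$ is as stated. Conversely, every such $\F_S$ has measure $f_r$. This completes the proof of Theorem \ref{main}.

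\begin{proof}[Proof of Corollary \ref{cor1}]
The stated inequality is \eqref{crit} for $r=0$. If it fails, then $f_1>f_0$ by \eqref{diff}. If it holds, then $r^*=0$. If it is strict, then $f_0>f_1\ge f_2\ge\cdots$ by \eqref{diff} and \eqref{mode}, so only $r=0$ attains the maximum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The $r$-th term counts the sequences having at most $r$ entries different from $1$ among the first $t+2r$. These sequences form a $t$-intersecting family.

For the upper bound we use the standard compression for sequences; see \cite{FF80,PT}. Given a position $i$ and a symbol $a\ne1$, change $x_i=a$ to $1$ in each $x\in\mathcal H$ for which the result is not already in $\mathcal H$. This preserves the size. It also preserves the $t$-intersecting property. Indeed, an agreement is lost only when $x$ is changed, $x'$ is not, and $x'_i=a$. In that case the changed version of $x'$ lies in $\mathcal H$, and it agrees with $x$ as often as $x'$ agrees with the changed version of $x$.

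We may thus assume that $\mathcal H$ is closed under changing entries to $1$. For $x,x'\in\mathcal H$, change to $1$ every entry of $x$ that agrees with $x'$. The resulting member of $\mathcal H$ agrees with $x'$ exactly where $x_i=x_i'=1$. Hence $\A=\{\{i:x_i=1\}:x\in\mathcal H\}$ is $t$-intersecting. With $p_i=1/k_i\le\frac12$, we have $y_i=k_i-1$ and $|\mathcal H|\le k_1\cdots k_n\,\mu_\p(\A)$. Theorem \ref{main} gives the result.
\end{proof}

\section{Concluding Remarks}\label{se4}

We have determined the largest $\p$-biased measure of a $t$-intersecting family whenever $p_1\le\frac12$ or $p_{t+3}\le\tau_t$. Outside this range, a weighted majority family can beat every Frankl family, so Problem \ref{pbWF} has a negative answer in full generality.

\begin{example}\label{ex1}
Fix $\frac12<p<1$ and put $y=\frac{1-p}p<1$. Let $n=t+3$, and choose $\p$ so that
$$y_1=\cdots=y_{t-1}=\varepsilon\le y^2,\qquad y_t=y^2,\qquad y_{t+1}=y_{t+2}=y_{t+3}=y.$$
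Thus $p_{t+3}=p$. The family
$$\A=\big\{A\supseteq[t-1]:2|A\cap\{t\}|+|A\cap[t+1,t+3]|\ge3\big\}$$
is $t$-intersecting. After division by $p_1\cdots p_n$, the measures of $\A$, $\F(t,0)$ and $\F(t,1)$ are
$$1+3y+4y^2,\qquad(1+y)^3,\qquad(1+y)^3+(t-1)\varepsilon(1+y).$$
Since $y^2>y^3$, the first is strictly the largest for small $\varepsilon$. The conclusion persists if we add coordinates with sufficiently small probabilities, because a subset of $[t+3]$ that lies in $\F(t,r)$ with $r\ge2$ also lies in $\F(t,1)$.
\end{example}

For $t=1$, this shows that $\tau_1=\frac12$ is optimal. For $t\ge2$, the constant $\tau_t$ is exactly the point at which \eqref{mode} and Corollary \ref{cor1} break down.

\begin{example}\label{ex2}
Let $t\ge2$, $n=t+4$ and $1\le\theta<\frac{2t}{t+1}$. Choose $\p$ so that
$$y_1=\cdots=y_t=\theta/t,\qquad y_{t+1}=\cdots=y_{t+4}=\sqrt\theta.$$
As $\theta$ varies, $p_{t+3}$ takes every value in $(\tau_t,\frac12]$. We have $y_1+\cdots+y_t=y_{t+1}y_{t+2}$, so $r^*=0$ and $f_1=f_0$. However, \eqref{diff} gives
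$$f_2-f_1=P_{t+4}\,\theta\Big(1-\frac{(t+1)\theta}{2t}\Big)>0.$$
\end{example}

Our proof depends on the unimodality of $(f_r)$, so it does not reach the remaining range. Example \ref{ex2} does not rule out a Frankl family being optimal there, and we leave this question open.

\begin{problem}
Let $t\ge2$ and $1>p_1\ge\cdots\ge p_n>0$, with $p_1>\frac12$ and $\tau_t<p_{t+3}\le\frac12$. Must every $t$-intersecting family $\A\subseteq2^{[n]}$ satisfy $\mu_\p(\A)\le\max_r\mu_\p(\F(t,r))$?
\end{problem}

\end{document}
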